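# Friction-induced quantum potential and the decay of a metastable state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle coupled to a harmonic reservoir through nonlinear functions of its position. The potential and the friction vary over a length $1/\epsilon$, while $\hbar$, the temperature, the coupling strength and the bath memory are arbitrary and fixed. We prove that the position obeys a Smoluchowski equation with error $O(\epsilon^{2-\delta})$, uniformly in time and in any dimension. The exponent 2 is optimal. The noise keeps its classical strength, and the potential acquires an explicit term determined by the local friction. The resulting decay rate holds to all orders in $\hbar\gamma/k_BT$, where $\gamma$ is the friction. It lies below the classical rate at every temperature when the friction is larger at the barrier than in the well.

## I. Introduction

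A particle coupled to harmonic oscillators is the usual microscopic model of quantum friction [1]. For bilinear coupling the friction is uniform. The leading quantum corrections to Kramers' rate are then given by Wolynes' formula [2] and, at strong damping, by the quantum Smoluchowski equation [3]. Nonlinear coupling makes the friction depend on position and the noise multiplicative. The classical overdamped limit of this problem is well understood [4,5].

Ghosh, Barik and Ray [6] calculated the corresponding quantum decay rate. They made a Markov approximation, represented the bath by a c-number white noise evaluated at one average frequency, and truncated a hierarchy of dispersion terms. Other treatments use Born–Markov master equations [7], a semiclassical truncation of the influence functional [8], or approximate rate theories [9].

Two works are closest to ours. Lim et al. [10] studied the scaling used below and found quantum noise-induced drifts. Their derivation is formal, and it assumes one dimension, a Drude bath and $k_BT>\hbar\omega_c/\pi$, where $\omega_c$ is the cutoff. Bridge et al. [11] found numerically that inhomogeneous friction changes equilibrium quantum properties, so that a quantum rate can rise with friction while the classical rate falls.

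Our object is to derive the overdamped dynamics and the rate from the Hamiltonian with a controlled error. We allow any positive temperature, any dimension, a general friction tensor and a broad class of memory kernels. The whole quantum drift turns out to be generated by one potential $W$. For uniform friction, $W$ is the familiar damping contribution to the free energy of a free particle [12], and it exerts no force. The new results are that its local value governs the real-time motion, the sharp error bound, and the consequences for decay. The proof combines the classical perturbed test function method [13] with an extension of Gaudin's proof of the thermal Wick theorem [14] to the interacting system.

Section II derives the Smoluchowski equation, and Sec. III obtains the decay rate. Section IV concludes. The supporting estimates are proved in the appendices.

## II. Overdamped quantum dynamics for nonlinear coupling

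Consider a particle of unit mass with position $q\in\mathbb R^d$, and put $Q=\epsilon q$ with $0<\epsilon\le1$. The Hamiltonian is

$$
H=\frac{p^2}{2}+V(Q)+\sum_{j=1}^M\Big[\frac{v_j^2}{2}+\frac{\omega_j^2}{2}\Big(x_j-\frac{c_j\cdot y}{\omega_j^2}\Big)^2\Big],\qquad y=\frac{f(Q)}{\epsilon}.\tag{2.1}
$$

Here $v_j$ is the momentum conjugate to $x_j$, the vector $f$ consists of $N$ coupling functions, and $c_j\in\mathbb R^N$. Write $B_{\alpha i}=\partial_if_\alpha$, where all gradients are taken with respect to $Q$. We make two assumptions.

(i) $V$ and $f$ are smooth, and their derivatives of every positive order are bounded. For some $c>0$, $B^TB\ge c$ everywhere and $Q\cdot\nabla V\ge c|Q|$ for large $|Q|$.

(ii) As $M\to\infty$, the measure $\sum_jc_jc_j^T\omega_j^{-2}\delta(\omega-\omega_j)$ converges against bounded continuous functions on $[0,\infty)$ to $(2/\pi)J(\omega)$. The matrix $J$ is real, positive definite, smooth and even, with $|J^{(m)}(\omega)|\le C_m(1+|\omega|)^{-2-m}$.

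The Drude bath satisfies (ii). The memory kernel $K_M(t)=\sum_jc_jc_j^T\omega_j^{-2}\cos\omega_jt$ converges locally uniformly to

$$
K(t)=\frac1\pi\int_{-\infty}^\infty J(\omega)e^{-i\omega t}d\omega .\tag{2.2}
$$

This kernel decays rapidly, meaning faster than any power of $t$. With a hat denoting the Laplace transform, the local friction is

$$
\hat\gamma(Q,z)=B^T\hat K(z)B,\qquad \eta(Q)=\hat\gamma(Q,0)=B^TJ(0)B.\tag{2.3}
$$

Let $\beta=1/k_BT$ and $\nu_n=2\pi n/\hbar\beta$, and define

$$
W(Q)=k_BT\sum_{n=1}^\infty\ln\det\Big[1+\frac{\hat\gamma(Q,\nu_n)}{\nu_n}\Big].\tag{2.4}
$$

Since $0\le\nu\hat K(\nu)\le K(0)$, the function $W$ and all its derivatives are bounded. In the slow time $s=\epsilon^2t$, the equation to be derived is

$$
\frac{\partial P}{\partial s}=\nabla\cdot\eta^{-1}\big[\nabla(V+W)+k_BT\,\nabla\big]P.\tag{2.5}
$$

Its equilibrium distribution is $d\mu\propto e^{-\beta(V+W)}dQ$, and its generator is

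$$
A\phi=k_BT\,\nabla\cdot(\eta^{-1}\nabla\phi)-\nabla(V+W)\cdot\eta^{-1}\nabla\phi.\tag{2.6}
$$

Let $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ and $\langle X\rangle=\mathrm{Tr}\,\rho X$, and let $X(t)$ denote Heisenberg evolution. Every error bound below refers to the upper limit $M\to\infty$ at fixed $\epsilon$ and $t$.

**Theorem 1.** *Let $\psi$ and $\phi$ be real and bounded together with all their derivatives. For every $\delta>0$ there is a constant $C$, independent of $\epsilon$ and of $t\ge0$, such that*

$$
\Big|\mathrm{Tr}\big[\rho^{1/2}\psi(Q)\rho^{1/2}\phi(Q(t))\big]-\int\psi\,e^{\epsilon^2tA}\phi\,d\mu\Big|\le C\epsilon^{2-\delta}.\tag{2.7}
$$

*No exponent larger than 2 is possible.*

The trace is the symmetrized correlation function of quantum rate theory [15]. The second result concerns repeated position measurements, which will define the lifetime of a state.

**Theorem 2.** *Let $h_1,\dots,h_L$ be real, smooth and compactly supported. Fix $0\le s_1<\dots<s_L$, and put $t_i=s_i/\epsilon^2$ and $\Pi=h_L(Q(t_L))\cdots h_1(Q(t_1))$. If $X_s$ is the stationary diffusion (2.5), then*

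$$
\mathrm{Tr}\,\Pi\rho\Pi^\dagger=\mathbb E\prod_{i=1}^Lh_i(X_{s_i})^2+O(\epsilon^{1-\delta}).\tag{2.8}
$$

*Equations of motion.* To prove these statements, introduce the force that the bath would exert a time $u$ later if the particle stood still:

$$
\xi_u=\sum_jc_j\Big[\Big(x_j-\frac{c_j\cdot y}{\omega_j^2}\Big)\cos\omega_ju+\frac{v_j}{\omega_j}\sin\omega_ju\Big].\tag{2.9}
$$

It commutes with $Q$. Write $\mathcal LX=(i/\hbar)[H,X]$ and $X\circ X'=(XX'+X'X)/2$, with vector indices contracted as usual. The exact Heisenberg equations are

$$
\mathcal La(Q)=\epsilon\nabla a\circ p,\qquad
\mathcal Lp=-\epsilon\nabla V+B^T\xi_0,\qquad
\mathcal L\xi_u=\partial_u\xi_u-K_M(u)B\circ p.\tag{2.10}
$$

We work with the averages

$$
E_t[X]=\mathrm{Tr}\big[\rho^{1/2}\Psi\rho^{1/2}X(t)\big].
$$

For Theorem 1 we take $\Psi=\psi(Q)$ and $t\ge0$. For Theorem 2 we take $\Psi=\Pi\Pi^\dagger$ and $t_L\le t\le C\epsilon^{-2}$.

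Choose an intermediate time $\tau=\epsilon^{-\kappa}$ with $\kappa>0$ small. A *fast variable* $Z$ is a component of $p$ or of $\xi[I]=\int_I\xi_u\,du$, where $I\subset[0,4\tau]$ is an interval. A *polynomial* is a sum or integral of monomials $a(Q)Z_1\cdots Z_n$ of bounded degree. Its coefficients are measured by

$$
|a|_m=\max_{|\alpha|\le m}\sup_Q e^{-\beta V/8}|\partial^\alpha a|.
$$

Two properties of polynomials are needed. First, Appendix A shows that the norm $\|X\|=\langle X^\dagger X+XX^\dagger\rangle^{1/2}$ satisfies

$$
\|aZ_1\cdots Z_n\|\le C_n\tau^{C_n}|a|_{2n}\tag{2.11}
$$

uniformly in $\epsilon$ and $M$. This controls averages at all times, because $|E_t[X]|\le\|\Psi\|_\infty\|X\|$.

Second, the noise far ahead in time is Gaussian and independent of the position. If all $I_i\subset[\tau/2,4\tau]$, Appendix B gives

$$
E_t\big[a\,\xi[I_1]\cdots\xi[I_n]\big]=E_t[a]\,\big\langle\xi[I_1]\cdots\xi[I_n]\big\rangle_0+O(\epsilon^\infty)|a|_{2n}\tag{2.12}
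$$

uniformly in $t$. Here $O(\epsilon^\infty)$ is smaller than every power of $\epsilon$, and $\langle\cdot\rangle_0$ is evaluated by Wick's rule with the contraction

$$
\langle\xi_u\xi_0^T\rangle_0=D(u)=\frac\hbar\pi\int_{-\infty}^\infty\frac{\omega J(\omega)}{1-e^{-\beta\hbar\omega}}e^{-i\omega u}d\omega.\tag{2.13}
$$

All coefficients below depend linearly on $\nabla\phi$. We write $O_*(\epsilon^l)$ for a bound $C\tau^{C'}|\nabla\phi|_m\,\epsilon^l$, uniform in $t$, in which $C'$ and $m$ do not depend on $\kappa$.

*Elimination of the fast variables.* Define the local response function by $\hat\chi(Q,z)=[z+\hat\gamma(Q,z)]^{-1}$. It decays rapidly in time (Appendix C). With $Q$ frozen and the force $\epsilon\nabla V$ omitted, Eqs. (2.10) are linear. Their solution after a time $r$ is

$$
\begin{aligned}
p^r&=\chi(r)\circ p+\int_0^r\chi(r-u)B^T\xi_u\,du,\\
\xi[I]^r&=\xi[I+r]-\int_Idu\int_0^rdr'\,K(u+r-r')B\circ p^{r'}.
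\end{aligned}\tag{2.14}
$$

Both expressions have the form

$$
Z^r=\alpha(Q,r)\circ p+\int_0^\infty g(Q,r-u)\,\xi_u\,du .
$$

The functions $\alpha$, $g$, $\partial_rg$ and their $Q$-derivatives decay rapidly as $r\to+\infty$. The jumps of $g$ occur at points independent of $Q$. An integration by parts in $u$ therefore shows that $Z^r$ is a polynomial of degree one.

The exact equations differ from the frozen ones through the external force and the motion of the coefficients:

$$
(\mathcal L-\partial_r)Z^r=\epsilon\Big[(\partial_k\alpha\circ p_k)\circ p-\alpha\nabla V+\int_0^\infty(\partial_kg\circ p_k)\circ\xi_u\,du\Big].\tag{2.15}
$$

We have omitted a multiple of $p$ with coefficient proportional to $K_M-K$. By (2.11), such terms disappear as $M\to\infty$.

For a monomial $X=aZ_1\cdots Z_n$ with intervals in $[0,3\tau]$, put $X^r=aZ_1^r\cdots Z_n^r$ and $F_X=\int_0^\tau X^r\,dr$. The product rule and (2.15) give

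$$
\mathcal LF_X=X^\tau-X+\epsilon R_X .
$$

Each term of $R_X$ has degree $n\pm1$. Moving its coefficients to the left adds only polynomials that carry a further factor $\epsilon$.

In $Z^\tau$, the term $\alpha(\tau)\circ p$ and the part with $u<\tau/2$ have coefficients $O(\epsilon^\infty)$. Equation (2.12) applies to the rest. Hence

$$
E_t[X]=E_t[\bar X]-E_t[\mathcal LF_X]+\epsilon E_t[R_X]+O_*(\epsilon^\infty).\tag{2.16}
$$

The function $\bar X(Q)$ is the Wick average of $X$ with each $Z$ replaced by $\int_{-\infty}^\infty g(Q,r)\xi_{-r}\,dr$. Restoring the tail $r>\tau/2$ in this integral costs $O(\epsilon^\infty)$, because the spectrum in (2.13) is bounded. Thus $\bar X$ is the stationary average for the frozen linear system. It vanishes when $n$ is odd.

For $\Psi=\psi(Q)$, the invariance of $\rho$ gives

$$
E_t[\mathcal LF]=-\mathrm{Tr}\big[\rho^{1/2}(\mathcal L\psi)\rho^{1/2}F(t)\big].
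$$

Since $\mathcal L\psi=\epsilon\nabla\psi\circ p$, this is bounded by $C\epsilon\|F\|$. Equation (2.16) then yields

$$
E_t[X]=O_*(\epsilon)\qquad\text{for }X\text{ of odd degree}.\tag{2.17}
$$

*The drift.* Let $\theta(u)$ be a smooth function of $u/\tau$ that equals 1 on $[0,\tau]$ and vanishes beyond $2\tau$. Define

$$
Y=\int_0^\infty\theta\,\xi_u\,du,\qquad \zeta=-\int_0^\infty\theta'\xi_u\,du,\qquad w=\eta^{-1}\nabla\phi,\qquad \Phi_1=w\circ p+(Bw)\cdot Y.
$$

By (2.10), $\mathcal LY=\zeta-\xi_0-(\int_0^\infty\theta K_M)B\circ p$. The instantaneous force $\xi_0$ therefore cancels in $\mathcal L\Phi_1$, and

$$
\mathcal L(\phi+\epsilon\Phi_1)=\epsilon^2G+\epsilon(Bw)\cdot\zeta+\epsilon\Big(B^T\Big[J(0)-\int_0^\infty\theta K_M\Big]Bw\Big)\circ p,\tag{2.18}
$$

where

$$
G=-w\cdot\nabla V+(\partial_kw_i\circ p_k)\circ p_i+\big(\partial_k(Bw)_\alpha\circ p_k\big)\circ Y_\alpha .
$$

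The last two terms of (2.18) have averages $O_*(\epsilon^\infty)$, by (2.12) and the decay of $K$. Moving the coefficients of $G$ to the left gives an even polynomial $G_0$, plus $\epsilon$ times a polynomial of degree one, plus $\epsilon^2$ times a function of $Q$.

To evaluate $\bar G_0$ we need the frozen covariances $\Theta_{ik}=\overline{p_ip_k}$ and $\Lambda_{\alpha k}=\overline{Y_\alpha\circ p_k}$. Appendix C shows that, up to $O(\epsilon^\infty)$,

$$
\Lambda=-2k_BT\sum_{n\ge1}\hat K(\nu_n)B\hat\chi(\nu_n),\qquad \Theta+B^T\Lambda=k_BT\,\mathbb 1.\tag{2.19}
$$

Differentiating (2.4) gives $\partial_iW=-\mathrm{tr}(\partial_iB^T\Lambda)$. Also $\partial_kB_{\alpha i}=\partial_iB_{\alpha k}$, because $B$ is a Jacobian. Consequently, to the same accuracy,

$$
\bar G_0=-w\cdot\nabla V+(\Theta+B^T\Lambda)_{ik}\,\partial_kw_i+w_i\,\mathrm{tr}(\partial_iB^T\Lambda)=A\phi.\tag{2.20}
$$

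*Completion of the proof of Theorem 1.* Put $\Phi[\phi]=\phi+\epsilon\Phi_1+\epsilon^2F_{G_0}$. The polynomials $\Phi_1$ and $R_{G_0}$ are odd up to terms with an extra factor $\epsilon$. Equations (2.16)–(2.20) thus give

$$
E_t\big[\Phi[\phi]\big]=E_t[\phi]+O_*(\epsilon^2),\qquad
E_t\big[\mathcal L\Phi[\phi]\big]=\epsilon^2E_t[A\phi]+O_*(\epsilon^4).\tag{2.21}
$$

Let $\phi_s=e^{sA}\phi$. Its derivatives are bounded uniformly in $s$, and Appendix D shows that

$$
\Big|\phi_s-\int\phi\,d\mu\Big|_m\le C_me^{-cs}.\tag{2.22}
$$

Differentiate $E_{t'}[\Phi[\phi_{\epsilon^2(t-t')}]]$ with respect to $t'$. Apply the second part of (2.21) to $\phi_s$ and the first part to $A\phi_s$. The terms of order $\epsilon^2$ cancel, and the remainder is at most $C\tau^{C'}\epsilon^4e^{-c\epsilon^2(t-t')}$. Integrating over $[0,t]$ and choosing $\kappa=\delta/C'$, we obtain

$$
E_t[\phi]=E_0[\phi_{\epsilon^2t}]+O(\epsilon^{2-\delta})\tag{2.23}
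$$

uniformly in $t$.

For $\psi=1$ the left side is $\langle\phi\rangle$. Letting $t\to\infty$ and using (2.22) gives

$$
\langle\phi\rangle=\int\phi\,d\mu+O(\epsilon^{2-\delta}).\tag{2.24}
$$

Finally, $E_0[\phi_s]=\langle\psi\phi_s\rangle+O(\epsilon^2)$ by (D2). Applying (2.24) to $\psi\phi_s$ proves (2.7).

To see that the exponent is optimal, take $\phi=\psi$ nonconstant. The trace in (2.7) is then even in $t$, and its second derivative is at most $\|\mathcal L\psi\|^2\le C\epsilon^2$ in modulus. It therefore changes by at most $C\epsilon^2t^2$ in a time $t$. The integral in (2.7) decreases by $c\epsilon^2t+O(\epsilon^4t^2)$ with $c>0$. For a small fixed $t$, the error at time 0 or at time $t$ is thus at least a constant times $\epsilon^2$.

Theorem 2 follows from the same construction and is proved in Appendix D.

## III. Rate of decay from a metastable well

Take $d=1$. Suppose that $V$ decreases strictly to a nondegenerate minimum $Q_a$, rises strictly to a nondegenerate maximum $Q_b$, and then falls strictly as far as an exit point $Q_s$.

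We prepare the particle near $Q_a$ and test repeatedly whether $Q<Q_s$. By Theorem 2, the probability of passing every test converges as $\epsilon\to0$ to the corresponding probability for the diffusion (2.5). Making the tests sharp and dense in the slow time then gives the survival probability with absorption at $Q_s$.

The mean exit time $\mathcal T$ solves $A\mathcal T=-1$ with $\mathcal T(Q_s)=0$. In the original time units the decay rate is $k=\epsilon^2/\mathcal T(Q_a)$, so that

$$
\frac1k=\frac{\beta}{\epsilon^2}\int_{Q_a}^{Q_s}dQ\,\eta(Q)\,e^{\beta[V(Q)+W(Q)]}\int_{-\infty}^{Q}dQ'\,e^{-\beta[V(Q')+W(Q')]}.\tag{3.1}
$$

This holds for a barrier of any fixed height.

For a high barrier, multiply $V$ by a large factor and apply Laplace's method to (3.1). Put $\Delta V=V(Q_b)-V(Q_a)$ and $\omega_{a,b}^2=\epsilon^2|V''(Q_{a,b})|$. With relative error $O(1/\beta\Delta V)$,

$$
\boxed{\;k=\frac{\omega_a\omega_b}{2\pi\eta(Q_b)}\,e^{-\beta\Delta V}\,\Xi,\qquad
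\Xi=e^{-\beta[W(Q_b)-W(Q_a)]}=\prod_{n=1}^\infty\frac{\nu_n+\hat\gamma(Q_a,\nu_n)}{\nu_n+\hat\gamma(Q_b,\nu_n)}.\;}\tag{3.2}
$$

Thus $\Xi$ is the ratio of the quantum rate to Kramers' rate. The same product is suggested by formally inserting two different frictions in Wolynes' fluctuation determinant [2]. Here it follows from the unitary dynamics, without an imaginary-free-energy or transition-state assumption.

We check two special situations first.

(a) For linear coupling, $W$ is constant and $\Xi=1$. The known quantum corrections [2,3] are then of order $\omega_{a,b}^2=O(\epsilon^2)$, consistent with (2.7). With nonlinear coupling, the quantum effect is already present at order $\epsilon^0$.

(b) At high temperature, $W\simeq\hbar^2\beta\,B^TK(0)B/24\to0$, and (2.5) becomes the classical equation of Ref. [4]. At every temperature (2.5) satisfies detailed balance, so inhomogeneous friction drives no equilibrium current.

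Now consider one coupling function and the Drude kernel $K(t)=\Gamma\omega_ce^{-\omega_c|t|}$. Put $\gamma=\Gamma f'(Q)^2$, and let $z_\pm$ be the roots of $z^2-\omega_cz+\gamma\omega_c$. The factors in (2.4) are

$$
\frac{(\nu_n+z_+)(\nu_n+z_-)}{\nu_n(\nu_n+\omega_c)} .
$$

Writing $x!$ for the gamma function at $1+x$, Euler's product gives

$$
e^{\beta W}=\frac{(\omega_c/\nu_1)!}{(z_+/\nu_1)!\,(z_-/\nu_1)!}.\tag{3.3}
$$

As $\omega_c\to\infty$ it follows that

$$
\Xi\sim\Big(\frac{\omega_c}{\nu_1}\Big)^{-(\gamma_b-\gamma_a)/\nu_1}\frac{(\gamma_b/\nu_1)!}{(\gamma_a/\nu_1)!}.\tag{3.4}
$$

The rate (3.2) therefore has no finite, nonzero memoryless limit unless $\gamma_a=\gamma_b$. The bath cutoff must be retained even though the slow motion is Markovian.

The example of Ref. [6] is $V=aQ^2/2-bQ^3/3$ and $f=b_1Q+b_2Q^2/2$, with positive parameters. We continue these functions outside a neighbourhood of $[0,Q_s]$ so that the assumptions hold. Then

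$$
\gamma_a=\Gamma b_1^2<\gamma_b=\Gamma(b_1+b_2a/b)^2 .
$$

Every factor of $\Xi$ is less than one, so quantum decay is slower than classical decay at every temperature. As $T\to0$, the added barrier tends to the positive value

$$
W(Q_b)-W(Q_a)\to\frac{\hbar}{2\pi}\int_0^\infty\ln\frac{\nu+\hat\gamma(Q_b,\nu)}{\nu+\hat\gamma(Q_a,\nu)}\,d\nu .\tag{3.5}
$$

For comparison, the dispersion corrections of Ref. [6] vanish as $\epsilon\to0$ when the dispersion of $q$ stays bounded. Their rate then reduces to the Kramers prefactor times $e^{-\Delta V/D_q}$, where $D_q$ includes the zero-point energy of an average bath mode. That expression predicts an enhancement at low temperature. Equation (3.2) supports their conclusion that this nonlinear coupling hinders decay, but in the present regime it reverses the sign of the quantum effect. The zero-point fluctuations enter the barrier, and the noise strength remains $k_BT$.

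The dependence on the overall coupling strength is also simple. Let $K$ be proportional to $\Gamma$, and let $\mathcal E=\Theta/2$ be the local mean kinetic energy. By (2.19),

$$
\mathcal E(Q)=\frac{k_BT}2+k_BT\sum_{n\ge1}\frac{\hat\gamma(Q,\nu_n)}{\nu_n+\hat\gamma(Q,\nu_n)} .
$$

Differentiating the expression (3.2) gives

$$
\frac{\partial\ln k}{\partial\ln\Gamma}=\frac{\mathcal E(Q_a)-\mathcal E(Q_b)}{k_BT}-1.\tag{3.6}
$$

More friction accelerates the decay exactly when the kinetic energy in the well exceeds that at the barrier by more than $k_BT$. Classical equipartition forbids this.

For one coupling function with $|f'(Q_b)|<|f'(Q_a)|$, the condition always holds at large $\Gamma$. Every term of $\mathcal E(Q_a)-\mathcal E(Q_b)$ is positive. The terms with $1\le\hat K(\nu_n)/\nu_n\le2$ are bounded below, and their number grows as $\Gamma^{1/2}$ because $\hat K(\nu)\sim K(0)/\nu$. Equation (3.6) thus gives an analytic criterion for the kind of behaviour observed numerically in Ref. [11].

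## IV. Conclusion

For slowly varying potential and friction, the nonlinear system-reservoir model reduces to a Smoluchowski equation in the potential $V+W$. The reduction needs no expansion in $\hbar$, in the coupling, or in the friction contrast between well and barrier. Its error is uniform in time and has the optimal exponent. The decay rate is given by (3.1) and, for high barriers, by (3.2).

The limits are taken in a definite order: first the bath size, then $\epsilon\to0$, and only then a high barrier, a low temperature or a large coupling. The constants in the theorems are not uniform in these last parameters. In particular, the tunnelling crossover temperature vanishes with $\epsilon$, so decay below the crossover is not covered.

## Appendix A: Equilibrium moments

For finite $M$, the total potential $U$ grows at least linearly, and each of its derivatives is bounded by a multiple of $1+|U|$. Hence $e^{-zH}$ preserves the Schwartz space for $\mathrm{Re}\,z\ge0$ and has a Schwartz kernel for $\mathrm{Re}\,z>0$. This justifies the operator manipulations in the paper.

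Integrating the oscillators out of the Feynman–Kac formula [1] gives

$$
\mathrm{Tr}\big[e^{-\beta H}e^{i\lambda\cdot p/\hbar}\big]\propto e^{-|\lambda|^2/2\beta\hbar^2}\int dq\;\mathbb E\,e^{-S},\tag{A1}
$$

$$
S=\beta\int_0^1V(\epsilon q_\sigma)\,d\sigma+\frac\beta2\sum_{n\ne0}|\nu_n|\,y_n^\dagger\hat K_M(|\nu_n|)\,y_n .
$$

Here $q_\sigma=q+\sigma\lambda+b_\sigma$, where $b$ is a Brownian bridge of variance $\beta\hbar^2\sigma(1-\sigma)$. The $y_n$ are the Fourier coefficients of $y(q_\sigma)-y(q)$.

Since $0\le\nu\hat K_M(\nu)\le K_M(0)$, the second term of $S$ is a nonnegative quadratic form on $L^2[0,1]$, bounded uniformly in $M$. The $q$-derivatives of $y$ are bounded uniformly in $\epsilon$. With $b_*=1+\sup_\sigma|b_\sigma|$ and $|\lambda|\le1$, we therefore have

$$
-Cb_*\le S-\beta V(\epsilon q)\le Cb_*^2,\qquad |\partial_\lambda^\alpha S|\le C_\alpha b_*\quad(|\alpha|\ge1).\tag{A2}
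$$

The variable $b_*$ has Gaussian tails. It follows that the density of $Q$ lies between two positive multiples of $e^{-\beta V}$. Differentiating (A1) at $\lambda=0$ also bounds every moment of $p$.

For a fixed closed path, the bath consists of forced oscillators. Its variables $\xi_u$ obey Wick's rule with the contraction

$$
D_M(u)=\sum_j\frac{\hbar c_jc_j^T}{2\omega_j}\big[(\bar n_j+1)e^{-i\omega_ju}+\bar n_je^{i\omega_ju}\big],\qquad \bar n_j=\frac1{e^{\beta\hbar\omega_j}-1}.
$$

Their complex mean has modulus at most

$$
\int_0^\beta|D_M(u-i\hbar z)|\,dz\;\sup_\sigma|y(q_\sigma)-y(q)|\le C\,\mathrm{tr}K_M(0)\,b_* .
$$

Moreover $|\int_I\int_{I'}D_M|\le C\tau^2$, because $|\int_Ie^{i\omega u}du|\le\min(4\tau,2/\omega)$. Averaging over paths shows that $\langle e^{\beta V/2}\,\Omega\Omega^\dagger\rangle\le C\tau^{C}$ for any product $\Omega$ of a bounded number of noise variables.

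The only nonzero commutators among our variables are

$$
[p,a]=-i\hbar\epsilon\nabla a,\qquad [p_i,\xi_{\alpha,u}]=i\hbar(K_M(u)B)_{\alpha i},\qquad [\xi_{\alpha,u},\xi_{\alpha',u'}]=i\hbar K'_{M,\alpha\alpha'}(u-u').
$$

After integration over the intervals, the last two are $O(\tau)$ together with their $Q$-derivatives. For $X=aZ_1\cdots Z_n$, we can therefore reorder $X^\dagger X$ and $XX^\dagger$ into terms $\Omega\,\tilde a(Q)\,p^\alpha$ with $|\tilde a|\le C\tau^C|a|_{2n}^2e^{\beta V/4}$. The Cauchy–Schwarz inequality gives

$$
|\langle\Omega\tilde ap^\alpha\rangle|^2\le\langle|\tilde a|^2\Omega\Omega^\dagger\rangle\langle p^{2\alpha}\rangle ,
$$

which proves (2.11).

## Appendix B: Wick's rule for the future noise

Let $\mathsf a_j$ be the annihilation operator of oscillator $j$, and put $l_j=(\hbar/2\omega_j)^{1/2}$. From $[\mathsf a_j,H]=\hbar\omega_j\mathsf a_j-l_jc_j\cdot y$ we obtain

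$$
\mathsf a_je^{-zH}=e^{-z\hbar\omega_j}e^{-zH}\mathsf a_j+l_j\int_0^ze^{-z'\hbar\omega_j}e^{-z'H}(c_j\cdot y)\,e^{-(z-z')H}dz'.\tag{B1}
$$

Use this identity to move $\mathsf a_j$ through $\sigma_t=\rho^{1/2}\Psi(-t)\rho^{1/2}$, noting that $\mathsf a_j$ commutes with functions of $Q$. For $\Psi=\psi(Q)$, the accumulated exponent follows the contour

$$
\mathcal C:\quad0\to\beta/2\to\beta/2+it/\hbar\to\beta/2\to\beta .
$$

Let $\sigma_t(z)$ denote $\sigma_t$ with $y$ inserted at the contour point $z$. Cyclicity of the trace gives

$$
E_t[X\mathsf a_j]=\bar n_jE_t\big[[\mathsf a_j,X]\big]+(\bar n_j+1)\,l_j\int_{\mathcal C}e^{-z\hbar\omega_j}c_j\cdot\mathrm{Tr}[\sigma_t(z)X]\,dz,
$$

$$
E_t[X\mathsf a_j^\dagger]=-(\bar n_j+1)E_t\big[[\mathsf a_j^\dagger,X]\big]+\bar n_j\,l_j\int_{\mathcal C}e^{z\hbar\omega_j}c_j\cdot\mathrm{Tr}[\sigma_t(z)X]\,dz.
$$

Now $\xi_u=\sum_jc_jl_j(\mathsf a_je^{-i\omega_ju}+\mathrm{h.c.})-K_M(u)y$. Take $X=a\,\xi[I_1]\cdots\xi[I_{n-1}]$. The commutator terms are then exactly the Wick contractions of the last factor with the earlier ones, and

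$$
E_t\big[X\xi[I_n]\big]=\text{contractions}+\int_{I_n}du\Big\{\int_{\mathcal C}D_M(u-i\hbar z)\,\mathrm{Tr}[\sigma_t(z)X]\,dz-K_M(u)E_t[Xy]\Big\}.\tag{B2}
$$

Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. In the energy basis, the weighted arithmetic–geometric mean inequality gives

$$
\|\rho^{x}y\rho^{1/2-x}\|_2^2\le\langle|y|^2\rangle\le C\epsilon^{-2},\qquad 0\le x\le\tfrac12 .
$$

Thus $\mathrm{Tr}[\sigma_t(z)X]$ and $E_t[Xy]$ are bounded by $C\epsilon^{-1}\|X\|$.

After integration over $I_n$, the kernel in (B2) is uniformly bounded and converges pointwise as $M\to\infty$, by assumption (ii). The contractions converge for the same reason. At $z=x+ir/\hbar$, the limiting kernel $D(u-i\hbar z)$ is the Fourier transform, at time $u+r$, of

$$
\frac\hbar\pi\,\frac{\omega J(\omega)e^{-x\hbar\omega}}{1-e^{-\beta\hbar\omega}}.
$$

The $m$th derivative of this function is $O((1+|\omega|)^{-1-m})$, uniformly for $0\le x\le\beta$. Hence $|D(u-i\hbar z)|\le C_m(u+r)^{-m}$ for every $m\ge1$.

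On the contour $r\ge0$, and on $I_n$ we have $u\ge\tau/2$. The remainder in (B2) is therefore $\epsilon^{-1}\|X\|$ times a rapidly decreasing function of $\tau$, uniformly in $t$. Equation (2.11) and induction on $n$ prove (2.12).

For $\Psi=\Pi\Pi^\dagger$, the contour visits the points $\beta/2+i(t-t_i)/\hbar$. It has a bounded number of segments, and again $r\ge0$. The same proof applies once we show

$$
\|y(t')\Psi'\rho^{1/2}\|_2\le C\epsilon^{-2}\tag{B3}
$$

for every subproduct $\Psi'$ of $\Psi$ and all $0\le t'\le C\epsilon^{-2}$.

Fourier transformation of the $h_i$ writes $\Psi'$ as a superposition of unitaries $\mathcal U=\prod_ie^{i\lambda_i\cdot Q(t_i)}$, with rapidly decreasing weights. The state $\rho'=\mathcal U\rho\,\mathcal U^\dagger$ has the same entropy as $\rho$. Let $\Delta$ be its excess energy. The Gibbs variational principle for $H-p^2/4$ gives, at any time,

$$
\tfrac14\mathrm{Tr}\,\rho'p(t')^2\le\Delta+k_BT\ln\frac{\mathrm{Tr}\,e^{-\beta(H-p^2/4)}}{\mathrm{Tr}\,e^{-\beta H}}\le\Delta+C.
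$$

The last step uses (A1) and (A2) for particle masses 2 and 1.

One more factor $e^{i\lambda\cdot Q(t_i)}$ shifts $p(t_i)$ by $\hbar\epsilon\lambda$, and so raises $\Delta$ by at most $C(1+\Delta+|\lambda|^2)$. By induction on the number of factors,

$$
\|p(t')\,\mathcal U\rho^{1/2}\|_2\le C\Big(1+\sum_i|\lambda_i|\Big).
$$

Now write $q(t')=q(t_i)+\int_{t_i}^{t'}p$, where $t_i$ is the time of the leftmost factor of $\mathcal U$. The operator $q(t_i)$ commutes with that factor. Repeating this step, and using $|y|\le C(\epsilon^{-1}+|q|)$, proves (B3).

## Appendix C: The frozen linear system

For $\mathrm{Re}\,z\ge0$, the Hermitian part of $\hat K(z)$ is positive definite. It equals $J$ on the imaginary axis and the Poisson integral of $J$ elsewhere. Hence $z+B^T\hat K(z)B$ is invertible on the closed half-plane.

The matrices $B(Q)$ lie in a compact set of injective matrices. Every derivative of positive order of $\hat\chi(-i\omega)$, in $\omega$ or in $B$, is uniformly $O((1+|\omega|)^{-2})$. Fourier inversion gives rapid decay of $\chi$ and its $Q$-derivatives. The equation $\dot\chi=-(B^TKB)*\chi$, with $\chi(0)=1$, supplies the bounds at short times and the decay of $\dot\chi$.

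In the stationary frozen system,

$$
p(t)=\int_0^\infty\chi(r)B^T\xi_{t-r}\,dr,\qquad
Y=\int_0^\infty\theta(u)\Big[\xi_u-\int_0^\infty K(u+r)Bp(-r)\,dr\Big]du .
$$

Put $e_\nu(t)=\tfrac12\nu e^{-\nu|t|}$ and $K_\nu=e_\nu*K$, with convolution over the whole line. The partial fraction expansion of the hyperbolic cotangent writes the symmetrized part of (2.13) as

$$
k_BT\Big[K+2\sum_{n\ge1}(K-K_{\nu_n})\Big].\tag{C1}
$$

Each summand has a nonnegative spectrum and the total spectrum is bounded, so the covariances may be computed term by term.

Extend $\chi$ evenly to negative times. On the imaginary axis, $2\hat\chi B^TJB\hat\chi^\dagger=\hat\chi+\hat\chi^\dagger$. A noise covariance $K$ therefore produces the momentum correlation $\chi(t)$, and a noise covariance $K_\nu$ produces $\chi_\nu=e_\nu*\chi$. Since $\chi_\nu(0)=\nu\hat\chi(\nu)$,

$$
\Theta=k_BT\Big[1+2\sum_{n\ge1}\big(1-\nu_n\hat\chi(\nu_n)\big)\Big]=k_BT\Big[1+2\sum_{n\ge1}\hat\gamma(\nu_n)\hat\chi(\nu_n)\Big].\tag{C2}
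$$

The covariance $K_\nu$ contributes to $\Lambda$ the amount

$$
\int_0^\infty du\,\theta(u)\int_0^\infty dr\,\big[K_\nu(u+r)B\chi(r)-K(u+r)B\chi_\nu(r)\big].\tag{C3}
$$

For the covariance $K$, the two corresponding terms cancel.

In (C3) insert $K=K_\nu-K_\nu''/\nu^2$ and $\chi=\chi_\nu-\chi_\nu''/\nu^2$. The bracket becomes

$$
\nu^{-2}\,\partial_r\big[K_\nu'(u+r)B\chi_\nu(r)-K_\nu(u+r)B\chi_\nu'(r)\big].
$$

Since $\chi_\nu'(0)=0$ and $K_\nu(0)=\nu\hat K(\nu)$, the expression (C3) equals

$$
-\nu^{-2}\int_0^\infty\theta K_\nu'\,du\;B\chi_\nu(0)=\hat K(\nu)B\hat\chi(\nu)+\nu^{-2}\int_0^\infty\theta'K_\nu\,du\;B\chi_\nu(0).
$$

We have $|\chi_\nu(0)|\le1$, and $K_\nu$ decays rapidly, uniformly for $\nu\ge\nu_1$. The last term therefore sums over the $\nu_n$ to $O(\epsilon^\infty)$. Together with (C1) and (C2), this proves (2.19).

## Appendix D: Relaxation and repeated measurements

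A density $e^{-U}$, with $U$ smooth and bounded below, satisfies a Poincaré inequality if $Q\cdot\nabla U\ge c|Q|$ outside a ball [16]. This applies to $U=\beta V$. The inequality persists under the bounded perturbation $\beta W$, and $\eta^{-1}$ is uniformly positive. Hence $\phi_s-\int\phi\,d\mu$ decays exponentially in $L^2(\mu)$.

By the maximum principle and interpolation, it also decays exponentially in $L^8(\mu)$. The coefficients of $A$ are bounded with all derivatives, so interior parabolic estimates hold uniformly on unit balls. On such a ball, the density of $\mu$ is comparable to the value of $e^{-\beta V}$ at the centre. This gives (2.22) for $s\ge1$. The same interior estimates and the maximum principle give the unweighted derivative bounds. For $s\le1$, both statements follow from the smoothness of $\phi$.

Next let $h(Q)$ be real. Apply the inequality $(\sqrt x-\sqrt{x'})^2\le\tfrac14(x-x')\ln(x/x')$ to the eigenvalues of $\rho$. It gives

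$$
\|[h,\rho^{1/2}]\|_2^2\le\frac\beta4\langle[h,[H,h]]\rangle=\frac{\beta\hbar^2\epsilon^2}{4}\langle|\nabla h|^2\rangle.\tag{D1}
$$

In particular,

$$
\langle\psi\phi\rangle-\mathrm{Tr}\,\rho^{1/2}\psi\rho^{1/2}\phi=\tfrac12\mathrm{Tr}\big([\psi,\rho^{1/2}]^\dagger[\phi,\rho^{1/2}]\big)=O(\epsilon^2).\tag{D2}
$$

To prove Theorem 2, apply (D1) to each factor of $\Pi$. This shows that $\Pi\rho\Pi^\dagger$ and $\rho^{1/2}\Pi\Pi^\dagger\rho^{1/2}$ differ by $O(\epsilon)$ in trace norm.

For $\Psi=\Pi\Pi^\dagger$, the derivation of (2.21) is unchanged except that we bound odd polynomials by (2.11) in place of (2.17). The two errors become $O_*(\epsilon)$ and $O_*(\epsilon^3)$. Integrating from $t_L$ to $t=s/\epsilon^2$ gives

$$
\mathrm{Tr}\big[\Pi\rho\Pi^\dagger\phi(Q(t))\big]=\mathrm{Tr}\big[\Pi\rho\Pi^\dagger\phi_{s-s_L}(Q(t_L))\big]+O(\epsilon^{1-\delta}).
$$

The right side has the same form as the left, with one measurement fewer and with the observable $h_L^2\phi_{s-s_L}$. Iterating and finishing with (2.24) yields the Markov expression for the expectation in (2.8).
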